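\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\begin{flushleft}{\bf #1}\end{flushleft}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Kh}{\widehat K}

\begin{document}

\begin{flushleft}
{\Large\bf Minimally Coupled Gauge Fields in $\kappa$-Poincar\'e Relativity Must Be Massive}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
We study interacting gauge fields in doubly special relativity (DSR) with the $\kappa$-Poincar\'e composition of momenta, to all orders in the Planck length. We construct four-dimensional Yang-Mills-Higgs-Dirac actions that are gauge invariant and have covariant vertices. Their free vector modes are the massive polarization vectors of Acosta and Kirchbach. We then show that the mass cannot be dispensed with. For arbitrary smooth covariant vertices and arbitrary smooth deformations of the gauge transformations, all particles of a ghost-free theory are neutral under every unbroken gauge symmetry. An ordinary gauge theory therefore has a covariant extension to the Planck scale if and only if its unbroken generators act trivially on all particles.

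\sect{1. INTRODUCTION}

In special relativity the momenta that meet at a vertex add linearly, and a change of observer boosts all of them by the same rapidity. Neither operation depends on the order in which the particles are listed. Doubly special relativity (DSR) \cite{AC} admits the Planck length, $\lambda\equiv\lambda_P>0$, as a second invariant scale. In its original version the rapidity of a particle of mass $m$ is given by
\begin{equation}
\cosh\xi=\frac{e^{\lambda E}-\cosh\lambda m}{\sinh\lambda m},\qquad
\sinh\xi=\frac{\lambda|\vec p\,|e^{\lambda E}}{\sinh\lambda m},
\label{boost}
\end{equation}
and the mass shell is
\begin{equation}
C(p):=\frac{2\cosh\lambda E-2}{\lambda^2}-\vec p\,^2e^{\lambda E}=M^2,\qquad
M=\frac2\lambda\sinh\frac{\lambda m}{2}.
\label{shell}
\end{equation}
From Eq.~(\ref{boost}), Acosta and Kirchbach \cite{AK} obtained the polarization vectors and the field strength of a free massive gauge boson, along with the Dirac spinors. They proposed these as the ingredients of an interacting, possibly non-Abelian, theory, and checked the massless limit at $\lambda=0$. Related free fields appear in Refs.~\cite{KLM,AAA}.

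Interactions require a rule for combining momenta. One may add the auxiliary four-vectors of Ref.~\cite{JV}, in which case the kinematics is that of special relativity in other variables. We are concerned with the rule of the $\kappa$-Poincar\'e algebra \cite{LRNT,MR}, $\kappa=1/\lambda$, whose one-particle boosts are those of Eq.~(\ref{boost}):
\begin{equation}
p\oplus q=(E_p+E_q,\ \vec p+e^{-\lambda E_p}\vec q\,),\qquad
\ominus p=(-E,\ -e^{\lambda E}\vec p\,).
\label{sum}
\end{equation}
The associated space-time, $\kappa$-Minkowski space, is non-commutative. Its invariant integral is not cyclic, so the usual proof of gauge invariance fails.

Several ways around this difficulty have been explored (see Ref.~\cite{HMW} for a review). Lagrangians were obtained to first order in the deformation in Ref.~\cite{DMMW}, and actions with a modified measure in Ref.~\cite{DJM}. Constructions by Drinfeld twists \cite{DJ,BM} realize a different quantum symmetry. Kurkov \cite{Kurkov} has found field dependent Poincar\'e symmetries of the semiclassical theory without charged matter. Closest to our subject are the results of Mathieu and Wallet \cite{MW1,MW2}. Among actions polynomial in the curvature of a twisted or untwisted connection, they find gauge invariance in five dimensions only. This leaves open what can be achieved in four dimensions with other actions, additional fields, or other gauge transformations.

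Our aim is to settle that question for actions with covariant vertices. We show that every Yang-Mills-Higgs-Dirac theory with completely broken gauge group has an exactly gauge invariant, covariant extension to DSR. We also show that a theory in which a massless gauge boson couples to a charge has none. The second statement needs no Ansatz for the interaction, and it does not require the gauge transformations to be covariant or to close.

Section 2 describes covariant vertices and their dependence on the order of the legs. Section 3 contains the massive theory. Section 4 treats massless gauge fields and arrives at the existence criterion. We end with a summary and an account of what remains open.

\sect{2. COVARIANT VERTICES IN DSR}
\sect{2.1 Boosts of Several Momenta}

We use the de Sitter picture of momentum space \cite{KGN}. Five-vectors $X^a$, $a=0,\dots,4$, are contracted with the metric diag$(1,-1,-1,-1,-1)$, and $X^\pm=X^0\pm X^4$. To a momentum $p$ we assign the map $L(p)$,
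\begin{gather}
X^+\to e^{\lambda E}X^+,\qquad \vec X\to\vec X+\lambda e^{\lambda E}\vec p\,X^+,\nonumber\\
X^-\to e^{-\lambda E}X^-+2\lambda\vec p\cdot\vec X+\lambda^2e^{\lambda E}\vec p\,^2X^+ .
\end{gather}
Substitution shows that $L(p)\in SO(1,4)$ and $L(p)L(q)=L(p\oplus q)$. Put $o=(0,0,0,0,1/\lambda)$. The points $P(p)=L(p)o$ cover the region $X^2=-\lambda^{-2}$, $X^+>0$ exactly once. Its invariant volume element is $[dp]=e^{3\lambda E}dE\,d^3p$. The combinations $\Delta=P-o$ and $\Sigma=P+o$ satisfy
\begin{equation}
\Delta^2=C,\qquad \Delta\cdot\Sigma=0,\qquad \Sigma^2=-C-\frac4{\lambda^2},\qquad \Delta^4=\frac{\lambda C}{2},
\label{DS}
\end{equation}
where $\Delta^4$ denotes the last component.

Lorentz transformations are the elements of $SO(1,4)$ that fix $o$, and four-vectors are the vectors orthogonal to $o$. On the mass shell,
\begin{equation}
P^\mu=\frac{\sinh\lambda m}{\lambda}\,(\cosh\xi,\ \hat p\,\sinh\xi),
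\label{Pmu}
\end{equation}
with the rapidity of Eq.~(\ref{boost}).

For an ordered list $p_1,\dots,p_n$ let $L_j=L(p_1\oplus\dots\oplus p_j)$, $L_0=1$, and $X_j=L_jo$. A Lorentz transformation $\Lambda$ near the identity acts by $X_j'=\Lambda X_j$. This determines the new momenta $p_j'$ and the matrices $L_j'$. The matrix $\Lambda_j=L_j'^{-1}\Lambda L_j$ fixes $o$. The momentum and the polarization $v_j$ of the $j$th leg transform as
\begin{equation}
L(p_j')=\Lambda_{j-1}L(p_j)\Lambda_j^{-1},\qquad v_j'=\Lambda_{j-1}v_j .
\label{chain}
\end{equation}
In particular $P(p_j')=\Lambda_{j-1}P(p_j)$. Equation (\ref{chain}) is the finite form of the $\kappa$-Poincar\'e coproduct, known as the back-reaction of momenta on boosts \cite{MR,GM}.

Let $\Phi(p)$ collect finitely many commuting or anticommuting fields in finite-dimensional Lorentz representations. We take them smooth and of compact support in $p$, and suppress factors of $2\pi$. A vertex is an expression
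\begin{equation}
S_n=\int\prod_j[dp_j]\ \delta(p_1\oplus\dots\oplus p_n)\,
K_n(p_1,\dots,p_n)[\Phi(p_1),\dots,\Phi(p_n)],
\label{vertex}
\end{equation}
where $K_n$ is multilinear in the fields and smooth in the momenta. The measure in Eq.~(\ref{vertex}) is the product of the invariant volume elements of $X_1,\dots,X_{n-1}$. The multilinear form is therefore $\kappa$-Poincar\'e invariant precisely when
\begin{equation}
K_n(p_1',\dots,p_n')[v_1',\dots,v_n']=K_n(p_1,\dots,p_n)[v_1,\dots,v_n].
\label{cov}
\end{equation}
We call such a vertex {\it covariant}.

Condition (\ref{cov}) says that the Lagrangian is a scalar when the fields are transformed with the coproduct. It is stronger than the invariance used in Refs.~\cite{MW1,MW2}, which is a property of the integral and holds for any Lagrangian.

\sect{2.2 The Order of the Legs}

We shall need three properties of Eq.~(\ref{vertex}).

(a) Conjugation by $p_1$ has Jacobian $e^{-3\lambda E_1}$ at zero momentum. Hence
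\begin{equation}
\delta(p_2\oplus\dots\oplus p_n\oplus p_1)=e^{-3\lambda E_1}\,\delta(p_1\oplus\dots\oplus p_n).
\label{twist}
\end{equation}
This is the twisted trace property \cite{PW}. The $n$ cyclic rotations of the legs thus share one conservation law, and contribute to it the amplitude
\begin{gather}
\Kh_n=\sum_{j=0}^{n-1}\pm\,w_j\,K_n(p_{j+1},\dots,p_j)[v_{j+1},\dots,v_j],\nonumber\\
w_j=e^{-3\lambda(E_1+\dots+E_j)}=(\lambda X_j^+)^{-3}.
\label{Khat}
\end{gather}
The signs come from moving fermions. A cyclic rotation of its arguments multiplies $\Kh_n$ by a non-zero factor.

(b) Different cyclic orders give different conservation laws (cf.\ Ref.~\cite{DIKN}), and their contributions cannot cancel. Indeed, two such orders disagree on the orientation of some triple of legs. Give these legs the momenta $p$, $q$ and $\ominus(p\oplus q)$, with $p\oplus q\ne q\oplus p$, and give the other legs zero momentum. Then one conservation law holds and the other fails. Both laws define connected analytic manifolds, so their intersection is nowhere dense in either one. It follows that a sum of terms with continuous kernels vanishes only if the part belonging to each cyclic order vanishes. By continuity this holds at all momenta, zero included.

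(c) Suppose that $K_n$ is covariant, and that $\Kh_n$ vanishes on some momenta and polarizations as well as on all their images under Eq.~(\ref{chain}). Suppose also that $X_1,\dots,X_{n-1}$ differ from $o$. Then $K_n$ itself vanishes there.

To see this, note that $\Lambda_n=\Lambda_0$, so that a rotated list again transforms by the rule (\ref{chain}). Each of the $n$ kernel values $K^{(j)}$ in Eq.~(\ref{Khat}) is therefore invariant, and only the weights change. A boost along the unit vector $\hat n$ gives
\begin{equation}
K^{(0)}+\sum_{j=1}^{n-1}
\frac{\pm K^{(j)}}{\lambda^3\,(X_j^4+X_j^0\cosh\xi+\hat n\cdot\vec X_j\sinh\xi)^3}=0
\end{equation}
for small $\xi$. The left side is rational in $e^\xi$, so it vanishes identically. The four-vector part of each $X_j$ is non-zero, and we may choose $\hat n$ with $X_j^0+\hat n\cdot\vec X_j\ne0$ for all $j$. The limit $\xi\to\infty$ then yields $K^{(0)}=0$.

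\sect{3. MASSIVE GAUGE FIELDS AT THE PLANCK SCALE}
\sect{3.1 Products and Derivatives}

Let $f(p)$ be a matrix of scalars, five-vectors, or spinors of $SO(1,4)$. Five-vectors are the one-forms of the calculus of Sitarz \cite{Sitarz}, and five-component potentials on de Sitter momentum space go back to Kadyshevsky \cite{Kad}. For spinors we use $\Gamma^\mu=\gamma^\mu$ and $\Gamma^4=i\gamma_5$.

It is convenient to regard $f$ as a function of two points,
\begin{equation}
f(X,Y)=L(q)f(p),\qquad X=P(q),\quad Y=P(q\oplus p),
\end{equation}
where $L(q)$ acts on the spin indices. These are exactly the two-point functions that are equivariant under all the maps $L(q)$. We set
\begin{gather}
(ff')(X,Y)=\int[dZ]\,f(X,Z)f'(Z,Y),\nonumber\\
f^\dagger(X,Y)=f(Y,X)^\dagger,\qquad \omega(f)=f(o,o).
\end{gather}
For scalars these are the associative star product, the conjugation and the integral of $\kappa$-Minkowski space. (The customary conjugation results from rescaling all fields by $e^{-3\lambda E/2}$, which drops out of every vertex.)

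We write $X^af$ and $fX^a$ for multiplication by the first and by the second argument, respectively. Then
\begin{equation}
\partial^af=i[X^a,f],\qquad (\partial^af)(p)=-i\Delta^a(p)f(p),
\end{equation}
obeys the ordinary Leibniz rule.

The integral $\omega(f_1\cdots f_n)$ has the form (\ref{vertex}). Its $j$th factor enters as $L_{j-1}f_j(p_j)$, and an $X$ placed after that factor enters as $X_j$. Under Eq.~(\ref{chain}), all the quantities $L_{j-1}v_j$ and $X_j$ transform with one and the same $\Lambda$. Consequently, $\omega$ of any product of fields, derivatives, $X$'s and $\Gamma$'s with all spin indices contracted is a covariant vertex.

\sect{3.2 The $U(N)$ Action}

Take a Hermitian $N\times N$ potential $A^a$, a complex $N\times N$ Higgs field $\varphi$ with vacuum value $v>0$ times the unit matrix, and an $N$-plet of Dirac fields $\psi$. Following the idea of covariant coordinates \cite{MSSW}, put ${\cal X}^a=X^a+gA^a$. A star-unitary $u$ acts by
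\begin{equation}
{\cal X}\to u{\cal X}u^\dagger,\qquad \varphi\to u\varphi,\qquad \psi\to u\psi .
\label{gauge}
\end{equation}
For $u=\exp(-ig\varepsilon)$ this gives $\delta A^a=\partial^a\varepsilon+ig[A^a,\varepsilon]$. The quantities
\begin{align}
F^{ab}&=\frac ig[{\cal X}^a,{\cal X}^b]=\partial^aA^b-\partial^bA^a+ig[A^a,A^b],\nonumber\\
\chi&=\frac1g({\cal X}_a{\cal X}^a+\lambda^{-2})=s+gA_aA^a,\qquad s:=\{X_a,A^a\},
\end{align}
transform like $\cal X$, and $D^a\psi=\partial^a\psi+igA^a\psi$ transforms like $\psi$.

The field $\chi$ measures how far the covariant momentum departs from the de Sitter hyperboloid. A term of the type $\chi^2$ is used for the radial mode on the fuzzy sphere \cite{Steinacker}. We adopt it here, with a coefficient whose role will appear in Section 3.3:
\begin{equation}
{\cal L}=-\tfrac14F_{ab}F^{ab}-\tfrac12\chi^2 .
\label{LYM}
\end{equation}

Because of Eq.~(\ref{twist}), $\omega(\tr{\cal L})$ is not gauge invariant. The phase of the Higgs field can repair this, in the manner of a Stueckelberg field \cite{KG}. Write $\varphi=U\rho$ with $\rho=(\varphi^\dagger\varphi)^{1/2}$, both factors being formal power series in $\varphi-v$. Then $U$ is unitary and $U\to uU$. Hence $\rho$, $U^\dagger\psi$, $U^\dagger{\cal L}U$ and
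\begin{equation}
B^a=\frac1g\,(U^\dagger{\cal X}^aU-X^a)
\end{equation}
are gauge invariant. With $\nabla_a\rho=\partial_a\rho+\frac{ig}2[B_a,\rho]$ we define
\begin{align}
S={}&\omega\,\tr\Big(U^\dagger{\cal L}U+\nabla_a\rho\,\nabla^a\rho
+\frac{g^2}4\{B_a,\rho\}\{B^a,\rho\}-g_4(\rho^2-v^2)^2\Big)\nonumber\\
&+\omega\big(\bar\psi\,(i\Gamma^aD_a-M_\psi)\,\psi\big).
\label{action}
\end{align}

Each term is gauge invariant before it is integrated, so cyclicity is never needed. Each vertex is covariant by Section 3.1. The action is real: the factors $X$ at either end of a product both become $o$ under $\omega$, and otherwise the integrands are Hermitian. In the gauge $U=1$ it is a polynomial of fourth degree.

\sect{3.3 Polarization Vectors and Field Strength}

With $M^2=2g^2v^2$, the part of Eq.~(\ref{action}) quadratic in $B$ is
\begin{equation}
-\frac12\int[dp]\ \tr B_a(p)^\dagger
\left[(C-M^2)\eta^{ab}-\Delta^a\Delta^b+\Sigma^a\Sigma^b\right]B_b(p),
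\label{free}
\end{equation}
and $B$ does not mix with $\rho-v$. The reality of $B$ only multiplies the field equation by the positive factor $1+e^{-3\lambda E}$. That equation therefore reads
\begin{equation}
(C-M^2)B-\Delta\,(\Delta\cdot B)+\Sigma\,(\Sigma\cdot B)=0 .
\end{equation}
Contracting it with $\Delta$ and with $\Sigma$, and using Eq.~(\ref{DS}), we get
\begin{equation}
M^2\,\Delta\cdot B=0,\qquad \Big(M^2+\frac4{\lambda^2}\Big)\Sigma\cdot B=0 .
\end{equation}
The momentum has cancelled from the second coefficient, owing to the factor $\frac12$ in Eq.~(\ref{LYM}). We are left with
\begin{equation}
B^4=0,\qquad P_\mu B^\mu=0,\qquad C=M^2 .
\end{equation}
There are thus exactly three polarizations on the shell (\ref{shell}), and no further mode anywhere in momentum space.

By Eq.~(\ref{Pmu}), the solutions are spanned by the three spatial rest frame vectors boosted with the rapidity (\ref{boost}). These are the vectors $e_\zeta(\vec p\,)$ of Ref.~\cite{AK}. Their field strength is
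\begin{equation}
F^{\mu\nu}=i\,\frac{\sinh\lambda m}{\lambda m}\,(e_\zeta^\mu e_0^\nu-e_0^\mu e_\zeta^\nu),\qquad
F^{\mu4}=i\,\frac{\cosh\lambda m-1}{\lambda}\,e_\zeta^\mu ,
\end{equation}
with $e_0=m(\cosh\xi,\hat p\sinh\xi)$. The bracket is the tensor ${\cal F}(\vec p,\zeta)$ of that reference.

The free Dirac equation is $(\Gamma\cdot\Delta-M_\psi)\psi=0$. Let $m_\psi$ correspond to $M_\psi$ as in Eq.~(\ref{shell}), and let $u_h$ be the spinors of Ref.~\cite{AK}, which obey $\lambda\gamma^\mu P_\mu u_h=\sinh(\lambda m_\psi)u_h$. Substitution shows that the positive energy solutions are their constant chiral rotations, $\big(1-i\gamma_5\tanh(\lambda m_\psi/4)\big)u_h$.

\sect{3.4 The $\lambda\to0$ Limit and Other Gauge Groups}

We take the limit at fixed $A^\mu$ and $s$. Then
\begin{equation}
A^4=\lambda\,\frac{P_\mu A^\mu-s}{1+\lambda P^4}\to0,
\end{equation}
while $\partial^4\to0$, $L(p)\to1$ and $\oplus\to+$. The two terms containing $\nabla\rho$ and $\{B,\rho\}$ combine into $\tr(D_\mu\varphi)^\dagger D^\mu\varphi$. Equation (\ref{action}) becomes the ordinary Yang-Mills-Higgs-Dirac action plus $-\frac12\int\tr\chi^2$, in which $\chi$ is a decoupled auxiliary field.

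Consider now any ordinary Yang-Mills theory of scalars and Dirac fields whose compact gauge algebra is completely broken. An invertible power series relates its fields to Goldstone fields $\pi$ and unitary gauge fields $\Psi$. The action depends on $\Psi$ alone, and its quadratic part can be taken as a sum of Proca, Klein-Gordon and Dirac terms. The gauge transformations are
\begin{equation}
\delta\Psi=0,\qquad \delta\pi={\cal M}(\pi)\varepsilon,\qquad \det{\cal M}(0)\ne0 .
\label{stueck}
\end{equation}

We make the following replacements in the action, in the change of variables, and in Eq.~(\ref{stueck}). Vector indices run over five values. The matrix $\gamma_5$ becomes the factor $i\lambda\,\Gamma\cdot X$. Each monomial becomes the average of its star products over all orders of the factors, with the usual fermionic signs. Finally, we add $-\frac12\omega(\{X_a,B^a\}^2)$ to the action for each vector field $B$ in $\Psi$.

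The change of variables stays invertible, because its linear part is still triangular. The new action is real and covariant, and it is gauge invariant because it depends on $\Psi$ alone. Its free vector and spinor modes are those of Section 3.3, and its limit $\lambda\to0$ is found as above. Since ${\cal M}$ is invertible, the transformations close, in general with field dependent parameters.

This is our first result. {\it Every completely broken Yang-Mills-Higgs-Dirac theory has a covariant and gauge invariant extension to four-dimensional DSR, exact in $\lambda$. For the $U(N)$ model (\ref{action}), the gauge group is the full star-unitary group.}

\sect{4. MASSLESS GAUGE FIELDS IN DSR}
\sect{4.1 The Class of Theories}

We now leave the interaction unspecified and assume only the following.

(i) The action $S=S_2+S_3+\dots$ is a real, Grassmann-even formal series of covariant vertices.

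(ii) It is invariant under a formal series $\delta\Phi=-i(R_0\varepsilon+\dots)$, linear in finitely many commuting parameter fields $\varepsilon$. Each term has the form
\begin{equation}
\int\prod_i[dq_i]\ \delta(\ominus p\oplus q_1\oplus\dots\oplus q_r)\,
R(q_1,\dots,q_r)[\Phi(q_1),\dots,\varepsilon(q_j),\dots,\Phi(q_r)],
\end{equation}
with $\varepsilon$ in any position. The kernels $R$ are smooth and otherwise arbitrary. Twisted and field dependent transformations are thus included.

(iii) The parameter space is a sum ${\mathfrak u}+{\mathfrak b}$ of unbroken and broken generators. The fields consist of real potentials $A^\alpha$, one for each generator of ${\mathfrak u}$, and of other fields $\Xi$, which do not mix with $A$ in $S_2$. For $t\in{\mathfrak u}$, $R_0(k)t=\Delta(k)\otimes t$ is the gradient shift of $A$. On ${\mathfrak b}$, $R_0$ shifts $\Xi$ only, and $R_0(0)$ is injective. The free action of the potentials is
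\begin{equation}
h_{\alpha\beta}\,\omega\big(-\tfrac14F^\alpha_{ab}F^{\beta ab}-\tfrac12s^\alpha s^\beta\big),
\qquad h=h^\dagger\ge0,\quad h+h^T=2,
\label{maxwell}
\end{equation}
where $F^\alpha$ is the linear field strength. The matrix $h$ allows for different orderings of complex combinations of the potentials. The standard choice is $h=1$. The fifth component of $A$ is auxiliary, and the argument is the same without it.

(iv) The free theory has no ghosts, and $\Xi$ contains no massless particle of helicity $\pm1$.

To make (iv) precise, let $Z(p)$ be the space of solutions of the free field equation, $\Kh_2(\ominus p,p)[\,\cdot\,,v]=0$. The physical polarizations form the space ${\cal H}(p)=Z(p)/{\rm Im}\,R_0(p)$. For a four-vector $e$, define the current
\begin{equation}
J_e[v_1,v_2]=\frac{d}{d\tau}\Kh_2(\ominus q,q)[v_1,v_2]\Big|_{\tau=0},\qquad q=\tau e\oplus p,
\end{equation}
with $v_1\in Z(\ominus p)$ and $v_2\in Z(p)$. Conjugation of the fields maps $v\in Z(p)$ to $\bar v\in Z(\ominus p)$. Absence of ghosts means that for $p\ne0$
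\begin{equation}
J_e[\bar v,v']=(e\cdot P)\,\langle v,v'\rangle ,
\label{norm}
\end{equation}
where $\langle\ ,\ \rangle$ is a Hermitian form on ${\cal H}(p)$ that is definite on the bosons and definite on the fermions. This is the usual property of scalar, Dirac, Proca and Maxwell fields. Massive particles of any spin are admitted.

For Eq.~(\ref{maxwell}), the calculation of Section 3.3 with $M=0$ gives two transverse polarizations on the light cone $C=0$. Their norm is
\begin{equation}
\langle e\otimes\alpha,e'\otimes\beta\rangle=-(e^*\cdot e')\,h(z)_{\alpha\beta},\qquad
h(z)=h+zh^T,\quad z=e^{3\lambda E}.
\label{photonnorm}
\end{equation}
Constant four-vector potentials belong to $Z(0)$.

\sect{4.2 Ward Identities at Zero Momentum}

As in Weinberg's treatment of soft photons \cite{Weinberg}, we read off the charges from gauge legs of vanishing momentum. By property (b), $\delta S$ vanishes separately for each cyclic order of its legs. Within one order, each term arises by merging a group of adjacent legs that contains $\varepsilon$ into a single leg, by means of a kernel $R$.

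For the order $(\Phi,\varepsilon,\Phi)$, with $p_1\oplus k\oplus p_2=0$, this gives
\begin{align}
\Kh_3(p_1,k,p_2)[v_1,R_0(k)t,v_2]&+\Kh_2(\ominus p_2,p_2)\big[R'(p_1,k)[v_1,t],v_2\big]\nonumber\\
&+\Kh_2(p_1,\ominus p_1)\big[v_1,R(k,p_2)[t,v_2]\big]=0 .
\label{W3}
\end{align}
Here $R$ and $R'$ are the bilinear kernels with $\varepsilon$ on the left and on the right. For $t\in{\mathfrak u}$ we introduce the charge operators
\begin{equation}
T_t(p)v=R(0,p)[t,v],\qquad T_t'(p)v=R'(p,0)[v,t].
\end{equation}
Since $R_0(0)t=0$, Eq.~(\ref{W3}) at $k=0$ becomes
\begin{equation}
\Kh_2[T_t'v_1,v_2]+\Kh_2[v_1,T_tv_2]=0
\label{rigid}
\end{equation}
for all momenta and polarizations. Hence $T_t$ and $T'_t$ preserve the solution spaces.

From now on $v_1\in Z(\ominus p)$ and $v_2\in Z(p)$. We differentiate Eq.~(\ref{rigid}) in the momentum, and Eq.~(\ref{W3}) in $k$ at $k=0$ with $p_2=p$ fixed. Derivatives of $R$ and $R'$ multiply free field equations and drop out. The outcome is
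\begin{gather}
J_e[T_t'v_1,v_2]=-J_e[v_1,T_tv_2],
\label{LR}\\
\Kh_3(\ominus p,0,p)[v_1,e\otimes t,v_2]=-J_e[v_1,T_tv_2].
\label{soft}
\end{gather}
The null vectors of $J$ are the pure gauge polarizations. By Eq.~(\ref{LR}), $T_t$ preserves them, and so it acts on ${\cal H}(p)$. Equation (\ref{soft}) identifies this action with the coupling to a soft gauge boson.

Conjugation replaces the list $(p_1,\dots,p_n)$ by $(\ominus p_n,\dots,\ominus p_1)$. This list has the same points $X_j$ in reverse order, and hence the same measure. By property (b), the reality of $S$ thus means
\begin{equation}
\Kh_n(p_1,\dots,p_n)[v_1,\dots,v_n]^*=\Kh_n(\ominus p_n,\dots,\ominus p_1)[\bar v_n,\dots,\bar v_1].
\label{real}
\end{equation}
It follows from Eq.~(\ref{soft}) that $T_t$ is Hermitian on ${\cal H}(p)$ for real $t$.

We also need the identity for Compton scattering, in the order $(\Phi,\varepsilon,A,\Phi)$ and at the momenta $(\ominus p,0,0,p)$. Let the parameter be $t\in{\mathfrak u}$ and let the potential be $e\otimes u$. The term with $\Kh_4$ contains $R_0(0)t$ and vanishes. There are three terms in which three legs are merged. In each of them $\Kh_2$ acts on one of the solutions $v_1$, $v_2$, $e\otimes u$, so they vanish too. What remains is
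\begin{equation}
\Kh_3[T_t'v_1,\,e\otimes u,\,v_2]+\Kh_3[v_1,\,T_t(0)(e\otimes u),\,v_2]=0 ,
\label{W4}
\end{equation}
evaluated at $(\ominus p,0,p)$. Finally, Eq.~(\ref{W3}) for a broken generator shows that constant Goldstone fields decouple,
\begin{equation}
\Kh_3(\ominus p,0,p)[v_1,R_0(0){\mathfrak b},v_2]=0 .
\label{gold}
\end{equation}

\sect{4.3 Energy Dependent Charge of the Gauge Bosons}

Consider three gauge boson legs with fixed labels $\alpha,\beta,\gamma$ and non-zero momenta. Put two of them on the light cone, with four-vector polarizations obeying $e_j\cdot P(p_j)=0$. Give the remaining one the polarization $\Delta$. By Eq.~(\ref{W3}), $\Kh_3$ vanishes. These conditions are preserved by Eq.~(\ref{chain}), so property (c) applies. Hence the ordered kernel $K_3$ vanishes too, whichever leg carries $\Delta$.

We expand $K_3$ about zero momenta. On three four-vectors it has no constant term, since there is no invariant tensor of rank three. Its linear term is then Lorentz invariant in the ordinary sense. With $p_1+p_2+p_3=0$, it has the form
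\begin{align}
&(e_2\cdot e_3)\,e_1\cdot(f_1p_2+f_1'p_1)+(e_3\cdot e_1)\,e_2\cdot(f_2p_3+f_2'p_2)\nonumber\\
&\quad+(e_1\cdot e_2)\,e_3\cdot(f_3p_1+f_3'p_3)+\epsilon(e_1,e_2,e_3,\textstyle\sum_jx_jp_j).
\label{cubic}
\end{align}
Let the third leg carry $\Delta$, and scale the two null momenta to zero. At second order we obtain
\begin{equation}
(f_2-f_1)(e_1\cdot p_2)(e_2\cdot p_1)+(x_1-x_2)\,\epsilon(e_1,e_2,p_1,p_2)
+c\,(p_1\cdot p_2)(e_1\cdot e_2)=0 .
\end{equation}
The constant $c$ includes the contribution of the last component of $\Delta$.

The three structures are independent. To check this, split each $e_j$ into a multiple of $p_j$ and a part orthogonal to both momenta. Thus $f_1=f_2$ and $x_1=x_2$, and likewise for the other pairs. The $\epsilon$ term drops out by momentum conservation, and
\begin{equation}
f_1=f_2=f_3=:f_{\alpha\beta\gamma}.
\end{equation}
No symmetry of $f_{\alpha\beta\gamma}$ in its indices is assumed.

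This low energy information fixes the soft vertex at all energies. Let $\ell=(1,\hat n)$, $\bar\ell=(1,-\hat n)$, and $P^\mu(p)=r\ell^\mu$ with $r>0$. Let $e,e'$ be spatial vectors orthogonal to $\hat n$. We assign the polarizations $(e,\bar\ell,e')$ to the momenta $(\ominus p,0,p)$.

For a boost along $\hat n$, all the $\Lambda_j$ of Eq.~(\ref{chain}) are boosts along $\hat n$. The soft leg and the leg $p$ are boosted by the same rapidity $\xi$. Thus $r\to e^\xi r$ and $\bar\ell\to e^{-\xi}\bar\ell$, while $e$ and $e'$ stay fixed. By covariance, each of the three ordered kernels in $\Kh_3$ is exactly linear in $r$, and so is given by Eq.~(\ref{cubic}). Their weights are $1$, $z$, $z$, with $z=(1+\lambda r)^3$. Therefore
\begin{gather}
\Kh_3(\ominus p,0,p)[e\otimes\alpha,\bar\ell\otimes\gamma,e'\otimes\beta]
=(e\cdot e')(\bar\ell\cdot P)\,V_\gamma(z)_{\alpha\beta},\nonumber\\
V_\gamma(z)_{\alpha\beta}=f_{\alpha\gamma\beta}+z\,(f_{\gamma\beta\alpha}+f_{\beta\alpha\gamma}).
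\label{V}
\end{gather}
By Eq.~(\ref{real}), $V_\gamma(z)$ is Hermitian for $z>1$, and hence for all real $z$.

Rotations leave the weights unchanged. Equation (\ref{soft}) with the soft polarization $\bar\ell$ then shows that $T_t$ conserves helicity on ${\cal H}(p)$. By (iv), it cannot turn a massless gauge boson into a $\Xi$ particle. Equations (\ref{norm}), (\ref{photonnorm}), (\ref{soft}) and (\ref{V}) now give its action on the labels of the gauge bosons as the matrix
\begin{equation}
Q_t(z)=h(z)^{-1}V_t(z).
\label{Q}
\end{equation}

It remains to find $T_t(0)$, which enters Eq.~(\ref{W4}). As $r\to0$, the pure gauge subspace $\ell\otimes{\mathfrak u}+R_0(p){\mathfrak b}$ tends to $\ell\otimes{\mathfrak u}+R_0(0){\mathfrak b}$, because $R_0(0)$ is injective on ${\mathfrak b}$. By continuity, this limiting subspace contains both
\begin{equation}
T_t(0)(e\otimes u)-e\otimes Q_t(1)u\qquad{\rm and}\qquad T_t(0)(\ell\otimes u).
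\end{equation}
Every spatial $e$ is transverse to two different null directions. It follows that
\begin{equation}
T_t(0)(e\otimes u)=e\otimes(t\circ u)\ \ {\rm mod}\ R_0(0){\mathfrak b},\qquad t\circ u:=Q_t(1)u .
\label{T0}
\end{equation}
For $\ell$ and $\bar\ell$ the images have the form $\ell\otimes u_1$ and $\bar\ell\otimes u_2$, again modulo $R_0(0){\mathfrak b}$. Applying Eq.~(\ref{T0}) to the spatial vector $\ell-\bar\ell$ gives $u_1=u_2=t\circ u$. Hence Eq.~(\ref{T0}) holds for every four-vector $e$.

\sect{4.4 Vanishing of All Charges}

We insert Eq.~(\ref{T0}) into Eq.~(\ref{W4}), and use Eqs.~(\ref{gold}), (\ref{soft}) and (\ref{LR}). This gives $J_e[v_1,(T_tT_u-T_{t\circ u})v_2]=0$, that is,
\begin{equation}
T_tT_u=T_{t\circ u}\qquad\mbox{on every }{\cal H}(p).
\label{alg}
\end{equation}
On Moyal space, a relation of this kind underlies the known restrictions on charges and representations \cite{Hayakawa,CPST}. Here it must also hold for the energy dependent charge (\ref{Q}).

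The conflict is easily seen for a single photon. In that case
\begin{equation}
Q(z)=f\,\frac{1+2z}{1+z},
\end{equation}
and Eq.~(\ref{alg}) demands $Q(z)^2=Q(1)Q(z)$ for all $z>1$. Thus $f=0$. The charge $q$ of any other particle then obeys $q^2=Q(1)q=0$.

In the general case, Eq.~(\ref{alg}) with $u=t$ real states that
\begin{equation}
V_t(z)\,h(z)^{-1}V_t(z)=V_{t\circ t}(z).
\label{poles}
\end{equation}
This is an identity between rational functions of $z$, and its right side is a polynomial of degree at most one. Let $h_j$ be the distinct eigenvalues of $h$, and $\Pi_j$ the corresponding projectors. Since $h^T=2-h$,
\begin{equation}
h(z)^{-1}=\sum_j\frac{\Pi_j}{h_j+z(2-h_j)} .
\end{equation}
For $h_j\ne2$, the poles lie at distinct real points $z_j$. The residues in Eq.~(\ref{poles}) must vanish, so $V_t(z_j)\Pi_jV_t(z_j)=0$. Hermiticity then implies $\Pi_jV_t(z_j)=0$. For $h_j=2$, the same reasoning applied to the coefficient of $z^2$ gives $\Pi_j\,dV_t/dz=0$. In either case $\Pi_jQ_t(z)$ is constant. Hence $Q_t$ does not depend on $z$.

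Comparing powers of $z$ in $V_\gamma(z)=h(z)Q_\gamma$, we find
\begin{equation}
f_{\alpha\gamma\beta}=(hQ_\gamma)_{\alpha\beta},\qquad
f_{\gamma\beta\alpha}+f_{\beta\alpha\gamma}=(h^TQ_\gamma)_{\alpha\beta}.
\label{two}
\end{equation}
The sum of these equations shows that $Q_\gamma$ is Hermitian and that $(Q_\gamma)_{\alpha\beta}$ is cyclic in $\alpha,\gamma,\beta$. As $hQ_\gamma=V_\gamma(0)$ is Hermitian as well, $Q_\gamma$ commutes with $h$. Therefore
\begin{equation}
f_{\gamma\beta\alpha}=(Q_\beta h)_{\gamma\alpha}
=\sum_\sigma h_{\sigma\alpha}(Q_\gamma)_{\sigma\beta}=(h^TQ_\gamma)_{\alpha\beta}.
\end{equation}
The second of Eqs.~(\ref{two}) now yields $f_{\beta\alpha\gamma}=0$.

Thus $Q_t=0$ and $t\circ u=0$, and Eq.~(\ref{alg}) becomes $T_t^2=0$. For real $t$, the operator $T_t$ preserves statistics and is Hermitian with respect to a definite form on the bosons and on the fermions. Hence $T_t=0$ on ${\cal H}(p)$. By Eq.~(\ref{LR}), the same holds for $T_t'$.

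This is our second result. {\it Under assumptions (i)--(iv), and for any $\lambda>0$, the Yang-Mills coupling among the massless gauge bosons vanishes, and every particle has zero charge under every unbroken generator:}
\begin{equation}
f_{\alpha\beta\gamma}=0,\qquad \Kh_3(\ominus p,0,p)[\bar v,\,e\otimes t,\,v']=0 ,
\end{equation}
{\it for all $t\in{\mathfrak u}$, all four-vectors $e$, and all $v,v'\in Z(p)$ with $p\neq0$.}

\sect{4.5 The Existence Criterion and the $M\to0$ Limit}

Take an ordinary Yang-Mills-Higgs-Dirac theory with a compact gauge group, expanded about a vacuum. By a DSR extension we mean a family of theories obeying (i)--(iv), with the same unbroken generators, whose free modes and vertices tend to the ordinary ones as $\lambda\to0$. Auxiliary fields are allowed.

If an extension exists, its soft vertices vanish for every $\lambda>0$, and therefore in the limit. The unbroken generators then act trivially on all particles of the ordinary theory. Conversely, suppose that they act trivially. They are then central, and their potentials are decoupled Maxwell fields, which are extended by Eq.~(\ref{maxwell}). The rest of the theory is completely broken, and is extended by Section 3.4. We have reached the following criterion.

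{\it A Yang-Mills-Higgs-Dirac theory has a DSR extension if and only if its unbroken generators act trivially on all particles. In particular, electrodynamics, chromodynamics and the Standard Model have none.}

The action (\ref{action}) shows how the massless limit fails. Write $U=\exp(ig\pi/M)$, so that $\pi$ has a kinetic term independent of $M$. By Eq.~(\ref{twist}),
\begin{equation}
\omega\,\tr(U^\dagger{\cal L}U)=\omega\,\tr{\cal L}
+\frac{ig}M\,\omega\,\tr\Big(\big[(e^{-3\lambda E}-1)\pi\big]\,{\cal L}\Big)+{\cal O}(\pi^2).
\end{equation}
To first order in $\lambda$, the second term contains the coupling
\begin{equation}
-\frac{3g\lambda}{4M}\int d^4x\ \tr\big(\partial_0\pi\,F_{\mu\nu}F^{\mu\nu}\big).
\label{pole}
\end{equation}
It disappears for $\lambda\to0$ at fixed $M$, and diverges for $M\to0$ at fixed $\lambda$ and $g$.

No other choice of covariant terms can make the limit regular. If the kernels of the action and of the gauge transformations converged smoothly to those of a theory obeying (iii) and (iv), the limit would inherit (i) and (ii). Its charges would then vanish by Section 4.4.

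\sect{5. SUMMARY AND PERSPECTIVES}

We have embedded the free massive gauge fields of DSR in interacting non-Abelian theories in four dimensions. These are gauge invariant and covariant to all orders in the Planck length, and each massive gauge boson has exactly three free modes. We have also shown that massless gauge bosons cannot couple to charges. The reason is that the non-cyclic integral makes the charge of a massless gauge boson depend on its energy, Eq.~(\ref{Q}), which the Compton Ward identity (\ref{alg}) does not allow.

Both results concern classical actions with the composition law (\ref{sum}). The second leaves room for couplings that vanish at zero momentum, such as dipole moments. It does not cover vertices that are singular at zero momentum, other realizations of Poincar\'e symmetry \cite{DJ,Kurkov}, or fields with the non-associative statistics suggested by Ref.~\cite{YZ}. Within the present framework, photons and gluons would have to acquire masses. Equation (\ref{pole}) suggests that Planck scale effects would then be enhanced for light gauge bosons. Turning this into a bound on $\lambda$ requires a quantization of the action (\ref{action}), which we have not attempted.

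\end{document}
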